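# Playing Mastermind With One Memory Cell: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Doerr and Winzen proved that Mastermind with $n$ positions and a constant number $k$ of colors can be won with $O(n/\log n)$ guesses by a codebreaker who remembers only one guess and its answer. We give a short, self-contained proof. If no guess is used at two nodes of the game tree, then the latest guess and its answer identify the current node. A shallow tree with this property can be built greedily. The resulting strategy is deterministic and needs at most $(4+o(1))\,n\log k/\log n$ guesses.

## 1 Introduction

In *Mastermind* with $n$ positions and color set $\mathcal C=\{0,\dots,k-1\}$, the codemaker *Carole* hides a code $z\in\mathcal C^n$. The codebreaker *Paul* makes guesses $x\in\mathcal C^n$, and each is answered with the number of black pegs,
$$\mathrm{eq}(z,x):=|\{i \mid z_i=x_i\}|.$$
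The game ends when Paul guesses $z$. The board game also has white answer-pegs, which Paul will ignore. Carole plays a *devil's strategy* if she does not commit to a code in advance and only keeps her answers consistent with some code. Throughout, $\log$ is the binary logarithm.

**Previous Results.** Knuth [Knu77] solved the board game in five guesses by splitting the set of remaining candidates greedily. For constant $k$ and unlimited memory, the optimal number of guesses is $\Theta(n/\log n)$. This is due to Erdős and Rényi [ER63] for $k=2$ and to Chvátal [Chv83] in general. The order of magnitude is now known for all $k$, for randomized [MS24] as well as deterministic [Mar22] strategies.

Doerr and Winzen [DW14] showed that $O(n/\log n)$ guesses remain enough if Paul can store only one guess and its answer. Their randomized strategy applies Chvátal's theorem to blocks of length about $\sqrt n$ and writes counters, samples and answers into the stored string. These records disturb Carole's answers, so reference guesses are needed to cancel their effect. A separate linear-time strategy, with different versions for $k=2$ and $k\ge3$, handles the first and the last positions. This is the only proof we know of, and it is the one outlined in the survey [Doe18]. Related storage techniques are used for other restricted models in [DL15].

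**Our results.** We work in the model of [DW14]. Paul's memory is initially empty and later holds one pair $(x,\mathrm{eq}(z,x))$. A *size-one memory strategy* consists of two maps, fixed before the game. The *guessing map* turns the memory content into the next guess. The *forgetting map* receives the set consisting of the stored pair and the new pair, and selects the one to keep. Paul has no other information, not even the number of the round.

We prove the main theorem of [DW14] in the following slightly stronger form.

**Theorem 1.** *Let $k\ge2$ be fixed. For every $n$, Paul has a deterministic size-one memory strategy that wins Mastermind with $k$ colors and $n$ positions in at most*
$$(4+o(1))\,\frac{n\log k}{\log n}=O(n/\log n)$$
*guesses. The strategy uses only the black answer-pegs, and the bound also holds against a devil's strategy.*

The case $k=1$ is trivial. For $k\geq 2$ the order $n/\log n$ cannot be improved, even with unlimited memory [ER63, Chv83].

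As in [DW14], the guess itself has to carry Paul's knowledge. What is new is that we specify no encoding at all, and only require that different nodes of the game tree use different guesses. Blocks, counters, reference guesses and the linear-time subroutine then become unnecessary. All $k$ are treated alike, and Chvátal's theorem is not assumed. From [ER63, Chv83] we borrow the standard estimate in Lemma 3, which we reprove, and the idea of counting differences of codes instead of pairs of codes. The price is that our strategy is a table of exponential size, computed from $n$ and $k$ by exhaustive search. The model allows this, since it charges only for guesses.

Section 2 states the consequence for black-box complexity. The proof consists of Lemma 2 in Section 3 and the greedy construction in Section 4.

## 2 Consequences for Black-Box Complexities

This section is not needed for the proof. A black-box algorithm for the class $\mathrm{OneMax}_n=\{\mathrm{eq}(z,\cdot)\mid z\in\{0,1\}^n\}$ evaluates an unknown member of the class until it hits the maximum. It is thus a possibly randomized strategy for black-peg Mastermind with two colors.

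Droste, Jansen, and Wegener [DJW06] conjectured that such an algorithm needs $\Omega(n\log n)$ evaluations if it can store only one search point and its value. Doerr and Winzen refuted this. By Theorem 1, a deterministic algorithm of this kind succeeds with $(4+o(1))\,n/\log n$ evaluations in the worst case.

## 3 The Mastermind Game with Distinct Guesses

We say that a guess $x$ *separates* two codes $y,z$ if $\mathrm{eq}(y,x)\ne\mathrm{eq}(z,x)$.

The nodes of a *game tree* are nonempty sets of codes. The root is $\mathcal C^n$, and the leaves are the singletons. Each inner node $S$ is *labeled* with a guess $x_S\in\mathcal C^n$ that separates some two codes in $S$. The children of $S$ are the nonempty sets among
$$S_a:=\{z\in S\mid \mathrm{eq}(z,x_S)=a\},\qquad a=0,\dots,n.$$
They partition $S$ into proper subsets. In particular, if two different nodes intersect, then one is a descendant of the other.

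**Lemma 2.** *Suppose that some game tree of depth $T$ has pairwise distinct labels. Then Paul has a deterministic size-one memory strategy that wins in at most $T+1$ guesses, even against a devil's strategy.*

*Proof.* Let the empty memory *point to* the root, and let the pair $(x_S,a)$ point to the node $S_a$. This is well defined because $x_S$ determines $S$.

If the memory points to an inner node $S$, Paul guesses $x_S$. If it points to a leaf $\{y\}$, he guesses $y$. He stores the first pair he receives, and from then on keeps the pair that points to the smaller set. On inputs not covered by these rules, the two maps are arbitrary.

Let $z$ be the secret code. If the memory points to an inner node $S\ni z$, then the new pair points to the child of $S$ containing $z$, and so Paul keeps the new pair. Hence, unless he wins earlier, the memory points to $\{z\}$ after at most $T$ guesses. The next guess wins. It does not matter whether this last guess is also a label, since the game is over.

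Finally, the answers of a devil in the first $T+1$ rounds are consistent with some code $z$. As Paul is deterministic, these rounds coincide with his play against $z$. □

**A Linear Time Strategy.** The following illustration is not used later. Choose every label $x_S$ inside $S$. Then $\{x_S\}$ is a child of $S$, so no inner node below $S$ contains $x_S$, and the labels are distinct. Write codes as $0/1$ vectors in $\mathbb R^{kn}$, so that $\mathrm{eq}$ becomes the inner product. Each child of $S$ lies in a hyperplane that does not contain $S$, so the affine dimension drops at every step. Thus one memory cell suffices to win in $kn+1$ guesses.

Labels inside $S$ cannot beat linear time. For $k=2$, a first answer of $n-1$ leaves $n$ candidates at pairwise distance two, and guessing one of them excludes no other. We therefore have to choose labels from all of $\mathcal C^n$.

## 4 Memory of Size One: Proof of Theorem 1

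Let $N:=k^n$. There are $N$ possible guesses, and a game tree can have $N-1$ inner nodes, so we must take care not to run out of labels. We first separate all codes that are close to each other, which costs very few labels. After that, each guess can shrink the set of candidates by a factor of $n^{1/4-o(1)}$. This makes the tree shallow, and it also keeps a constant fraction of all guesses unused.

### 4.1 Random Guesses

**Lemma 3.** *Let $y,z\in\mathcal C^n$ differ in exactly $d\ge1$ positions, and let $x\in\mathcal C^n$ be uniformly random. Then*

*(a) $x$ separates $y$ and $z$ with probability at least $1/k$;*

*(b) $x$ fails to separate $y$ and $z$ with probability at most $\sqrt{k/d}$.*

*Proof.* (a) Take a position $i$ with $y_i\ne z_i$ and fix $x$ outside $i$. The choices $x_i=y_i$ and $x_i=z_i$ give different values of $\mathrm{eq}(y,x)-\mathrm{eq}(z,x)$. So at least one of the $k$ choices gives a nonzero value.

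(b) Let $M$ be the number of positions $i$ with $y_i\neq z_i$ and $x_i\in\{y_i,z_i\}$. It is binomially distributed with parameters $d$ and $\rho:=2/k$. Given $M=m$, the difference $\mathrm{eq}(y,x)-\mathrm{eq}(z,x)$ is a sum of $m$ independent uniform signs. For odd $m$ this sum is never zero. For even $m$ it is zero with probability
$$\binom{m}{m/2}2^{-m}=\prod_{j=1}^{m/2}\frac{2j-1}{2j}\le\Bigg(\prod_{j=1}^{m/2}\frac{2j-1}{2j}\cdot\frac{2j}{2j+1}\Bigg)^{1/2}=\frac1{\sqrt{m+1}}.$$
By Jensen's inequality, the square of the failure probability is therefore at most
$$\mathrm E\Big[\frac1{M+1}\Big]=\frac1{(d+1)\rho}\sum_{m=0}^d\binom{d+1}{m+1}\rho^{m+1}(1-\rho)^{d-m}\le\frac1{(d+1)\rho}\le\frac kd. \qquad □$$

### 4.2 Proof of Theorem 1

We may assume that $n$ is large in terms of $k$. For the finitely many other $n$, Paul runs through $\mathcal C^n$ in lexicographic order, always keeping the larger string and guessing its successor. Set
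$$D:=\lceil n/\log^3 n\rceil,\qquad p:=\sqrt{k/D},\qquad q:=\frac1{4\sqrt p}.$$
Then $q=n^{1/4-o(1)}$, and in particular $q\ge3$.

Call two distinct codes $y,z$ *close* if they differ in at most $D$ positions. The *pattern* of the pair $(y,z)$ is the set $\{(i,y_i,z_i)\mid y_i\ne z_i\}$. Whether a guess separates $y$ and $z$ depends only on the guess and this pattern, so we may speak of separating a pattern.

Let $P(S)$ be the set of patterns of close pairs in $S$. Each such pattern is a nonempty set of at most $D$ triples, chosen from at most $nk^2$. Hence
$$|P(\mathcal C^n)|\le(nk^2)^D.$$

Algorithm 1 builds the tree before the game starts. Labeling a node creates its children. A guess is *unused* if it is not yet the label of any node.

---

**Algorithm 1:** Construction of a game tree with distinct labels

1. **Initialization:** The tree consists of the unlabeled root $\mathcal C^n$.
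2. **Phase 1:** While some unlabeled node $S$ has $P(S)\ne\emptyset$, label it with an unused guess that separates at least $|P(S)|/(2k)$ of the patterns in $P(S)$.
3. **Phase 2:** While some unlabeled node $S$ has $|S|\ge2$, label it with an unused guess for which every child has size at most $\max\{1,|S|/q\}$.

---

In both phases the children are proper subsets of their parent, so the algorithm terminates. We show that the required guess always exists. In each phase, we first count the labels used up to an arbitrary moment and then average over the unused guesses.

**Phase 1.** A pattern separated by $x_S$ occurs in no child of $S$. Thus a node $S$ labeled in this phase at depth $t$ satisfies
$$1\le|P(S)|\le(nk^2)^D\Big(1-\frac1{2k}\Big)^t\le (nk^2)^De^{-t/(2k)}.$$
It follows that $t<T_1:=\lfloor2kD\ln(nk^2)\rfloor+1=O(n/\log^2n)$. Every node has at most $n+1$ children, so the number of labels used in this phase never exceeds
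$$(n+1)^{T_1}=2^{O(n/\log n)}\le \frac N{4k}. \tag{1}$$

Now let $S$ be the next node to be labeled. By Lemma 3(a), each pattern in $P(S)$ is separated by at least $N/k$ guesses. By (1), at least $N/(2k)$ of these are unused. So a uniformly random unused guess separates at least $|P(S)|/(2k)$ of the patterns in expectation, and the required guess exists.

**Phase 2.** Consider the nodes labeled so far in this phase. Each has size at least two. If two of them intersect, then one is a descendant of the other and is smaller by a factor of at least $q\ge3$. Hence, for each $j\ge0$, those with size in $[2\cdot3^j,\,2\cdot3^{j+1})$ are pairwise disjoint. The number of labels used in this phase is therefore at most
$$\sum_{j\ge0}\frac N{2\cdot3^j}=\frac34N. \tag{2}$$
By (1), (2) and $k\ge2$, at least $N/8$ guesses are still unused.

Now let $S$ be the next node to be labeled. It is a subset of a node left unlabeled by Phase 1, so it contains no close pair. By Lemma 3(b), for any two distinct codes in $S$, at most $pN$ guesses fail to separate them. A uniformly random unused guess thus fails with probability at most $8p$. Consequently, some unused guess leaves at most $8p|S|^2$ ordered pairs of distinct codes in $S$ unseparated. For this guess, every child $S'$ with $|S'|\ge2$ satisfies
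$$\tfrac12|S'|^2\le|S'|(|S'|-1)\le8p|S|^2.$$
This gives $|S'|\le4\sqrt p\,|S|=|S|/q$, as required.

**The Number of Guesses.** Algorithm 1 produces a game tree with distinct labels. A path from the root to a leaf contains at most $T_1$ nodes labeled in Phase 1. It contains at most $1+\log N/\log q$ nodes labeled in Phase 2, since their sizes drop by a factor of at least $q$ from one to the next. By Lemma 2, Paul wins with one memory cell in at most
$$T_1+2+\frac{n\log k}{\log q}=(4+o(1))\,\frac{n\log k}{\log n}$$
guesses, also against a devil's strategy. □

**More Colors.** The same proof allows $k$ to grow. For $2\le k\le n^{1/4}$, take $D:=\lceil\sqrt n\rceil$. Then $T_1=O(n^{3/4}\log n)$, so $(n+1)^{T_1}\le N/(4k)$ still holds for large $n$, and $q\ge n^{1/16}/4$. Hence $O(n\log k/\log n)$ guesses suffice in this range, with an absolute implied constant.

## References

[Chv83] Vašek Chvátal, *Mastermind*, Combinatorica **3** (1983), 325–329.

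[DJW06] Stefan Droste, Thomas Jansen, and Ingo Wegener, *Upper and lower bounds for randomized search heuristics in black-box optimization*, Theory of Computing Systems **39** (2006), 525–544.

[DL15] Carola Doerr and Johannes Lengler, *OneMax in black-box models with several restrictions*, arXiv:1504.02644 (2015).

[Doe18] Carola Doerr, *Complexity theory for discrete black-box optimization heuristics*, arXiv:1801.02037 (2018).

[DW14] Benjamin Doerr and Carola Winzen, *Playing Mastermind with constant-size memory*, Theory of Computing Systems **55** (2014), 658–684. Also in Proc. of STACS 2012, pp. 441–452. Our description follows arXiv:1110.3619 (2011).

[ER63] Paul Erdős and Alfréd Rényi, *On two problems of information theory*, Magyar Tud. Akad. Mat. Kutató Int. Közl. **8** (1963), 229–243.

[Knu77] Donald E. Knuth, *The computer as master mind*, Journal of Recreational Mathematics **9** (1977), 1–6.

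[Mar22] Anders Martinsson, *Optimal schemes for combinatorial query problems with integer feedback*, arXiv:2203.09496 (2022).

[MS24] Anders Martinsson and Pascal Su, *Mastermind with a linear number of queries*, Combinatorics, Probability and Computing **33** (2024), 143–156.
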